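\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}

\title[Hypersurfaces through lattice points]{Hypersurfaces through the lattice points of a symmetric convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezdek and Hausel conjectured that at least $w-n$ hyperplanes are needed to cover the lattice points of a convex body of lattice width $w$ in $\R^n$. We prove this inequality for all ellipsoids, with an arbitrary hypersurface in place of the union of hyperplanes. For every centrally symmetric body we obtain the lower bound $w/(5+\log n)-n$, where earlier estimates lose a factor of order $n$. As a consequence, the Seshadri constant at a general point of a complex toric variety with centrally symmetric polytope agrees with the lattice width up to the factor $5+\log n$.
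\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with nonempty interior, and let $h_K(x)=\max_{a\in K}\langle a,x\rangle$ be its support function. The \emph{lattice width} of $K$ is
\[
w(K)=\min_{\lambda\in\Z^n\setminus\{0\}}\bigl(h_K(\lambda)+h_K(-\lambda)\bigr).
\]
We write $\A_K=\Z^n\cap\inte K$, and we call $K$ \emph{hollow} when this configuration is empty.

\begin{definition}\label{def:delta}
The \emph{vanishing degree} $\delta(K)$ is the least degree of a nonzero polynomial that vanishes on $\A_K$.
\end{definition}

Thus $\delta(K)=0$ exactly when $K$ is hollow, and $N\ge\delta(K)$ whenever $N$ hyperplanes cover $K\cap\Z^n$. Parallel hyperplanes show that
\begin{equation}\label{eq:upper}
\delta(K)\le\lceil w(K)\rceil .
\end{equation}

As a discrete version of Tarski's plank problem, Bezdek and Hausel conjectured that a covering of $K\cap\Z^n$ by $N$ hyperplanes always satisfies
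\begin{equation}\label{eq:BH}
N\ge w(K)-n
\end{equation}
(see \cite{BH} and \cite[Conjecture~4.1]{Be}). Some restriction on $K$ is necessary, since there are hollow simplices of width $2n-o(n)$ \cite{MSW}. The case $N=0$ was proved for ellipsoids by Banaszczyk \cite{Ba}, and it is now known for all centrally symmetric bodies \cite{WX}. For arbitrary $N$, the published lower bounds that we know are of order $w(K)/n$ at best (see Remark~\ref{rem:history}).

The same factor $n$ occurs in toric geometry. For a lattice polytope $P$, the growth rate $\varepsilon(P)$ of $\delta(kP)$ is the Seshadri constant of the associated polarized toric variety at a general point. Ambro and Ito \cite{AI} proved that $w(P)/n\le\varepsilon(P)\le w(P)$.

We bound the vanishing degree from below by constructing plurisubharmonic functions on the complex torus. Section~\ref{sec:jets} sets up this reduction. In Section~\ref{sec:ellipsoids} we settle the conjecture of Bezdek and Hausel for ellipsoids, in a stronger form: by Theorem~\ref{th:ellipsoid}, every ellipsoid satisfies
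\[
\delta(K)\ge w(K)-n .
\]
Section~\ref{sec:symmetric} treats arbitrary centrally symmetric bodies, for which Theorem~\ref{th:symmetric} gives
\[
\delta(K)\ge\frac{w(K)}{5+\log n}-n,\qquad \varepsilon(K)\ge\frac{w(K)}{5+\log n}.
\]
In Section~\ref{sec:further} we lower the denominator to $O(\log\log m)$ for symmetric polytopes with $2m$ facets, to $O(\log\log n)$ for zonoids, and to a constant depending only on $q$ for linear images of $\ell_q$-balls with $1<q<\infty$ (see Theorem~\ref{th:classes}).

We do not prove \eqref{eq:BH} for all centrally symmetric bodies, and we do not know whether the logarithm is needed. For bodies far from symmetric, such as simplices, our results do not improve on \cite{AI}. Throughout, logarithms are natural, and a center of symmetry may be any point of $\R^n$.

\section{Lattice points and jets}\label{sec:jets}

Our goal here is Proposition~\ref{prop:jets}, which bounds $\delta(K)$ in terms of plurisubharmonic (psh) functions with an isolated pole. Lemma~\ref{lem:glue} then produces such functions from data that do not involve the lattice.

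\subsection{Vanishing degrees and Seshadri constants}

We write the points of $\C^n$ as $z=x+iy$ with $x,y\in\R^n$, and we denote the standard Euclidean norm by $|\cdot|$. The exponential map identifies $T=\C^n/2\pi i\Z^n$ with $(\C^*)^n$. A Laurent polynomial supported on a finite set $\A\subset\Z^n$ then becomes a function $\sum_{a\in\A}c_ae^{\langle a,z\rangle}$. The following relation between lattice configurations and osculating spaces is well known, see \cite[Proposition~1.1]{Pe} and \cite[\S2]{DP}.

\begin{lemma}\label{lem:dictionary}
For a finite set $\A\subset\Z^n$ and an integer $d\ge0$, these conditions are equivalent:
\begin{itemize}
\item[(a)] No nonzero polynomial of degree at most $d$ vanishes on $\A$.
\item[(b)] Every $d$-jet at $z=0$ is the jet of a Laurent polynomial supported on $\A$.
\end{itemize}
\end{lemma}

\begin{proof}
The linear forms on the space of $d$-jets are the maps $F\mapsto (Q(\partial)F)(0)$ with $\deg Q\le d$. The value of such a form on $e^{\langle a,z\rangle}$ is $Q(a)$.
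\end{proof}

The \emph{Seshadri constant} of a convex body (cf.\ \cite{It13}) is
\[
\varepsilon(K)=\liminf_{k\to\infty}\frac{\delta(kK)}{k}.
\]
By \eqref{eq:upper}, we have $\varepsilon(K)\le w(K)$.

For a lattice polytope $P$ with polarized toric variety $(X_P,L_P)$, this is the usual Seshadri constant $\inf_C (L_P\cdot C)/\operatorname{mult}_{\mathbf 1}C$, where $C$ runs over the irreducible curves through the identity $\mathbf 1$ of the torus. Indeed, let $s_k$ be the largest order of jets at $\mathbf 1$ generated by $kL_P$. Since $(n+1)P$ has an interior lattice point, Lemma~\ref{lem:dictionary} gives
\[
\delta(kP)\le s_k+1\le\delta((k+n+1)P),
\]
and $s_k/k$ converges to the usual Seshadri constant by \cite[Theorem~5.1.17]{La04}.

\subsection{Weights on the torus}

We will use two standard facts. A convex function of $x$ is a psh function of $z$. If a family of psh functions is locally uniformly bounded above, then the upper semicontinuous regularization of its supremum is psh.

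\begin{definition}\label{def:weight}
A psh function $\varphi$ \emph{has a pole of order} $\gamma\ge0$ if it is locally bounded on a punctured neighborhood of $0$ and $\varphi(z)\le\gamma\log|z|+O(1)$ there. A \emph{weight} for $K$ is a psh function $\varphi$ on $T$ such that $\varphi(z)-h_K(x)$ is bounded above. We denote by $\gamma(K)$ the supremum of the orders of the poles of weights for $K$.
\end{definition}

The number $\gamma(K)$ is monotone under inclusion, and $\gamma(tK)=t\gamma(K)$ for $t>0$. It is also invariant under translation by any $c\in\R^n$, because $\langle c,x\rangle$ is pluriharmonic on $T$. The next result is Demailly's method for generating jets \cite{De92}, carried out on the open torus.

\begin{prop}\label{prop:jets}
Every convex body $K\subset\R^n$ satisfies
\[
\delta(K)\ge\gamma(K)-n\qquad\text{and}\qquad\gamma(K)\le\varepsilon(K)\le w(K).
\]
\end{prop}

\begin{proof}
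The second assertion follows from the first, applied to $kK$, and from \eqref{eq:upper}. For the first, it is enough to verify condition (b) of Lemma~\ref{lem:dictionary} for $\A_K$ and any integer $d\ge0$ with $n+d<\gamma(K)$.

Shrinking $K$ slightly towards an interior point, we get a body $K'\subset\inte K$ with a weight $\varphi$ that has a pole of order $n+d$. Choose $\rho>0$ with $h_{K'}(x)+\rho|x|\le h_K(x)$, and put $\varphi_0=\rho\sqrt{1+|x|^2}$. This is a smooth, strictly psh exhaustion function on $T$, and $\varphi+\varphi_0\le h_K(x)+O(1)$.

Let $f$ be a polynomial in $z$. Let $\chi$ be a smooth cutoff function, equal to $1$ near $0$, with support so small that $\varphi$ is bounded on the support of $\bar\partial\chi$. We apply H\"ormander's theorem in the form \cite[Corollary~5.3]{De12}, with the K\"ahler form $i\partial\bar\partial\varphi_0$, to the $(n,1)$-form $\bar\partial(\chi f)\wedge dz_1\wedge\dots\wedge dz_n$. It gives a function $u$ on $T$ with
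\begin{equation}\label{eq:L2}
\bar\partial u=\bar\partial(\chi f),\qquad \int_T|u|^2e^{-2\varphi-2\varphi_0}\,dx\,dy<\infty .
\end{equation}
Near $0$, the function $u$ is holomorphic and $|u|^2|z|^{-2(n+d)}$ is integrable. So $u$ vanishes there to order at least $d+1$, and the holomorphic function $F=\chi f-u$ on $T$ has the same $d$-jet as $f$.

Write $F=\sum_{a\in\Z^n}c_ae^{\langle a,z\rangle}$. By \eqref{eq:L2}, the function $|F|^2e^{-2h_K(x)}$ is integrable on $T$, so Parseval's identity yields
\[
\sum_{a\in\Z^n}|c_a|^2\int_{\R^n}e^{2\langle a,x\rangle-2h_K(x)}\,dx<\infty .
\]
If $a\notin\inte K$, there is a vector $v\ne0$ with $\langle a,v\rangle\ge h_K(v)$. The integrand is then bounded away from zero within distance $1$ of the ray $\R_{\ge0}v$, which forces $c_a=0$. Hence $F$ is supported on $\A_K$.
\end{proof}

\subsection{From tubes to the torus}

From now on, when $K=-K$ we write $\|x\|=h_K(x)$. This is a norm, and $\|\lambda\|\ge w(K)/2$ for all nonzero $\lambda\in\Z^n$. We will modify a convex function of $x$ inside disjoint tubes around the periods. Lazarsfeld \cite{La96} used disjoint Euclidean balls around the periods in the same way to bound Seshadri constants of abelian varieties.

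\begin{lemma}\label{lem:glue}
Assume $K=-K$, and let $L>0$ and $0<R\le R'$. Let $\Psi$ be a convex function on $\R^n$ and $\Phi$ a psh function on $\C^n$ with a pole of order $1$, such that:
\begin{itemize}
\item[(a)] $\Psi(x)-L\|x\|$ and $\Phi(z)-L\|x\|$ are bounded above;
\item[(b)] $\Phi(z)\ge\Psi(x)$ when $\|y\|=R$;
\item[(c)] $\Phi(z)\le\Psi(x)$ when $\|y\|>R'$.
\end{itemize}
Then $\gamma(K)\ge\dfrac{\pi\,w(K)}{2LR'}$.
\end{lemma}

\begin{proof}
Set $\varphi=\Phi$ where $\|y\|<R$, and $\varphi=\max(\Phi,\Psi)$ where $\|y\|\ge R$. This function is psh off the set $\{\|y\|=R\}$. We have
\[
\Phi\le\varphi\le\max(\Phi,\Psi)
\]
everywhere, and by (b) both inequalities are equalities on that set. At its points, the right inequality gives upper semicontinuity, and the left one gives the sub-mean value property on complex lines. Thus $\varphi$ is psh on $\C^n$. By (c), it equals $\Psi(x)$ for $\|y\|>R'$.

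Take $t>2R'/(\pi w(K))$. The closed tubes $\{\|y-2\pi\lambda\|\le R'/t\}$, $\lambda\in\Z^n$, are pairwise disjoint and form a locally finite family. Consider the function equal to $\varphi(t(z-2\pi i\lambda))/(tL)$ on the tube indexed by $\lambda$, and to $\Psi(tx)/(tL)$ outside all tubes. It is psh and periodic. By (a) it is a weight for $K$, and it has a pole of order $1/(tL)$. We conclude by letting $t$ decrease to $2R'/(\pi w(K))$.
\end{proof}

\section{Ellipsoids}\label{sec:ellipsoids}

We now prove \eqref{eq:BH} for ellipsoids. In dimension one, the functions $\log|\sinh z|$ and $\log\cosh x$ give the exact value of $\gamma(K)$ through Lemma~\ref{lem:glue}. In higher dimension, we split each point of the boundary of the tube into two orthogonal pieces on which this model is again exact.

\begin{thm}\label{th:ellipsoid}
Let $K\subset\R^n$ be an ellipsoid. Then $\gamma(K)=\varepsilon(K)=w(K)$, and
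\[
w(K)-n\le\delta(K)\le\lceil w(K)\rceil .
\]
In particular, any covering of $K\cap\Z^n$ by $N$ hyperplanes has $N\ge w(K)-n$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:jets} and \eqref{eq:upper}, it suffices to prove $\gamma(K)\ge w(K)$. Both sides are translation invariant, so we assume $K=-K$. Then $\|x\|^2=x\cdot x$ for an inner product on $\R^n$, which we extend $\C$-bilinearly. We also put $\|z\|^2=\|x\|^2+\|y\|^2$.

Let $\Psi(x)=\log\cosh\|x\|$. Consider all pairs $e=(e_1,e_2)$ of vectors in $\R^n$ with
\[
e_1\cdot e_2=0,\qquad \|e_1\|^2+\|e_2\|^2=1 .
\]
To such a pair we attach the psh function
\begin{equation}\label{eq:phie}
\varphi_e(z)=\sum_j t_j^2\log|\sinh\zeta_j|,\qquad t_j=\|e_j\|,\quad \zeta_j=\frac{e_j\cdot z}{t_j^2},
\end{equation}
where the sum runs over the indices with $e_j\ne0$. We need three properties of these functions.

First, $\varphi_e(z)\le\Psi(x)$. Indeed, for $\zeta\in\C$ we have
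\begin{equation}\label{eq:sinh}
|\sinh\zeta|^2=\cosh^2(\re\zeta)-\cos^2(\im\zeta).
\end{equation}
The function $b(s)=\log\cosh\sqrt s$ is increasing and concave on $[0,\infty)$, since its derivative $\tanh(\sqrt s)/(2\sqrt s)$ is positive and decreasing. By \eqref{eq:sinh} and the inequalities of Jensen and Bessel,
\[
\varphi_e(z)\le\sum_jt_j^2\,b\Bigl(\frac{(e_j\cdot x)^2}{t_j^4}\Bigr)
\le b\Bigl(\sum_j\frac{(e_j\cdot x)^2}{t_j^2}\Bigr)\le b(\|x\|^2)=\Psi(x).
\]

Second, if $\|y\|=\pi/2$, then $\varphi_e(z)=\Psi(x)$ for some $e$. Write $x=\|x\|u$ and $y=\frac\pi2v$ with unit vectors $u,v$, and take
\[
e_1=\frac{u+v}2,\qquad e_2=\frac{u-v}2 .
\]
These vectors are orthogonal, and $t_1^2+t_2^2=1$. Since $u=e_1+e_2$ and $v=e_1-e_2$, we have
\[
z=\Bigl(\|x\|+\frac{\pi i}2\Bigr)e_1+\Bigl(\|x\|-\frac{\pi i}2\Bigr)e_2 .
\]
So each $\zeta_j$ in \eqref{eq:phie} equals $\|x\|\pm\pi i/2$, and \eqref{eq:sinh} gives $|\sinh\zeta_j|=\cosh\|x\|$, as claimed.

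Third, the poles are uniform in $e$. From $|\sinh\zeta|\le|\zeta|\exp|\zeta|$ and $|\zeta_j|\le\|z\|/t_j$ we get
\begin{equation}\label{eq:pole}
\varphi_e(z)\le\sum_j\bigl(t_j^2\log\|z\|-t_j^2\log t_j+t_j\|z\|\bigr)\le\log\|z\|+1+2\|z\| .
\end{equation}

Let $\Phi$ be the upper semicontinuous regularization of $\sup_e\varphi_e$. By the first two properties, $\Phi$ is psh and $\Phi\le\Psi$, with equality when $\|y\|=\pi/2$. It satisfies the bound \eqref{eq:pole}. If $u_1,\dots,u_n$ is an orthonormal basis, the pairs $(u_k,0)$ show that $\Phi(z)\ge\max_k\log|\sinh(u_k\cdot z)|$, and this maximum is locally bounded on a punctured neighborhood of $0$. Hence $\Phi$ has a pole of order $1$. Lemma~\ref{lem:glue} with $L=1$ and $R=R'=\pi/2$ now gives $\gamma(K)\ge w(K)$.
\end{proof}

\begin{example}
Let $\Lambda$ be any lattice in Euclidean $n$-space, and let $\ell$ be the length of a shortest nonzero vector of its dual. After a linear change of coordinates, Theorem~\ref{th:ellipsoid} says that the points of $\Lambda$ in an open ball of radius $r$ lie on no hypersurface of degree less than $2r\ell-n$. For the Leech lattice, the least degree is therefore between $4r-24$ and $\lceil4r\rceil$, although no line contains more than $r+1$ of these points.

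The additive term in the theorem has the right order, because there are hollow ellipsoids of width at least $cn$ for an absolute constant $c>0$ (see \cite{Ba}).
\end{example}

\begin{example}
The equality $\varepsilon=w$ also holds for generalized permutohedra, by a theorem of Ito \cite{It26}, but it fails for general convex bodies. The triangle $P$ with vertices $(1,0)$, $(0,1)$, $(-1,-1)$ has width $2$, and $kP$ contains $\frac32k^2+O(k)$ lattice points. Counting coefficients gives $\varepsilon(P)\le\sqrt3$.
\end{example}

\section{Centrally symmetric bodies}\label{sec:symmetric}

This section is devoted to Theorem~\ref{th:symmetric}. For an arbitrary norm, we start from a psh function that misses condition (b) of Lemma~\ref{lem:glue} by an amount exponentially small in $R$. A correction of size about $1/n$ is always available, so $R$ can be taken of order $\log n$. Until the statement of the theorem, we assume $K=-K$.

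\subsection{The Green function of a strip}

For $\zeta=s+it$, put
\[
g(\zeta)=
\begin{cases}
\log|\tan(\zeta/2)| & \text{if } |s|\le\pi/2,\\
|s|-\pi/2 & \text{if } |s|\ge\pi/2.
\end{cases}
\]
We define
\[
G(z)=\max_{a\in K}g(\langle a,z\rangle),\qquad G_0(x)=\max(\|x\|-\pi/2,\,0).
\]
The idea of composing the conformal map of a strip with the linear forms in a symmetric body, and then taking the supremum, is due to Nazarov \cite{Na}.

\begin{lemma}\label{lem:strip}
The function $G$ is psh on $\C^n$ and has a pole of order $1$. Moreover:
\begin{itemize}
\item[(i)] $G(z)\le G_0(x)$, with equality if $\|x\|\ge\pi/2$;
\item[(ii)] $G(z)\ge\log\tanh(\|y\|/2)$ if $\|x\|\le\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity
\[
|\tan(\zeta/2)|^2=\frac{\cosh t-\cos s}{\cosh t+\cos s}
\]
shows that the two formulas for $g$ agree when $|s|=\pi/2$, and that
\begin{equation}\label{eq:strip}
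\log\tanh(|t|/2)\le g(\zeta)\le0\qquad\text{for }|s|\le\pi/2 .
\end{equation}
Off the lines $|s|=\pi/2$, the function $g$ is harmonic except at $0$, where $g=\log|\zeta|+O(1)$. On these lines, its derivative in the direction of increasing $|s|$ jumps from $1/\cosh t$ to $1$. The jump is nonnegative, so $g$ is subharmonic on $\C$.

Since $e^g$ is continuous and $K$ is compact, $e^G$ is continuous. Thus $G$ is psh. As $K$ is a bounded neighborhood of the origin, $G=\log|z|+O(1)$ near $0$.

By symmetry, $|\langle a,x\rangle|\le\|x\|$ for all $a\in K$, which gives the inequality in (i). For the equality, choose $a$ with $\langle a,x\rangle=\|x\|$. For (ii), choose $a$ with $\langle a,y\rangle=\|y\|$ and apply \eqref{eq:strip}.
\end{proof}

\subsection{Admissible heights}

The next notion measures the size of the correction that a given norm allows.

\begin{definition}\label{def:admissible}
A number $\eta>0$ is an \emph{admissible height} for $K$ if there is a convex function $\psi$ on $\{\|x\|\le5\}$, which is $\frac12$-Lipschitz for $\|\cdot\|$ and has the following property. For each $x_0\in\R^n$ with $\|x_0\|\le2$, some psh function $h$ on $\{z:\|x\|<5\}$ satisfies
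\[
h(x_0)\ge\psi(x_0)+\eta,\qquad h(z)\le\psi(x)\ \text{ whenever }\ \max(\|x-x_0\|,\|y\|)\ge2 .
\]
\end{definition}

\begin{prop}\label{prop:height}
If $\eta$ is an admissible height for $K$, then
\[
\gamma(K)\ge\frac{\pi}{3}\cdot\frac{w(K)}{2+\log(1+2/\eta)} .
\]
\end{prop}

\begin{proof}
Put $R=\log(1+2/\eta)$. Then $\coth(R/2)=1+\eta$, so that
\begin{equation}\label{eq:R}
\log\tanh(R/2)\ge-\eta .
\end{equation}
We extend $\psi$ to $\R^n$ by the formula $\inf_{\|x'\|\le5}\bigl(\psi(x')+\frac12\|x-x'\|\bigr)$. The extension is still convex and $\frac12$-Lipschitz.

Given $x_0$ and $h$ as in Definition~\ref{def:admissible}, let $h_{x_0}$ equal $\max(h,\psi)$ for $\|x\|<5$ and $\psi$ for $\|x\|>4$. The two prescriptions agree on the overlap. So $h_{x_0}$ is psh on $\C^n$, and it equals $\psi$ outside the compact set $\{\|x\|\le4,\ \|y\|\le2\}$. By the maximum principle, it is bounded above on this set by $\max_{\|x\|\le5}\psi(x)$.

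Let $H$ be the upper semicontinuous regularization of
\[
\sup\bigl\{h_{x_0}(z-iy_0):\ \|x_0\|\le2,\ \|y_0\|\le R\bigr\}.
\]
Then $H$ is psh, the difference $H(z)-\psi(x)$ is nonnegative and bounded, and
\begin{align}
H(z)&\ge\psi(x)+\eta &&\text{if }\|x\|\le2\text{ and }\|y\|\le R,\label{eq:H1}\\
H(z)&=\psi(x) &&\text{if }\|y\|>R+2.\label{eq:H2}
\end{align}

We apply Lemma~\ref{lem:glue} to $\Phi=G+H$ and $\Psi=G_0+\psi$, with $L=3/2$ and $R'=R+2$. Since $H$ is locally bounded, $\Phi$ has a pole of order $1$. Condition (a) holds because $G\le G_0\le\|x\|$ and $H\le\psi+O(1)\le\frac12\|x\|+O(1)$. Condition (c) follows from \eqref{eq:H2} and Lemma~\ref{lem:strip}(i).

To check (b), let $\|y\|=R$. If $\|x\|\ge\pi/2$, then $G=G_0$ and $H\ge\psi$. If $\|x\|\le\pi/2$, then $G_0=0$, while $G\ge-\eta$ by Lemma~\ref{lem:strip}(ii) and \eqref{eq:R}, and $H\ge\psi+\eta$ by \eqref{eq:H1}. In both cases $\Phi\ge\Psi$.
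\end{proof}

\begin{thm}\label{th:symmetric}
Let $K\subset\R^n$ be a centrally symmetric convex body, and let $D$ be its Banach--Mazur distance to the Euclidean ball. Then
\[
\gamma(K)\ge\frac{w(K)}{5+2\log D}.
\]
In particular,
\[
\delta(K)\ge\frac{w(K)}{5+\log n}-n
\qquad\text{and}\qquad
\frac{w(K)}{5+\log n}\le\varepsilon(K)\le w(K).
\]
\end{thm}

\begin{proof}
For the first inequality we may assume $K=-K$. Choose a Euclidean norm $\|\cdot\|_0$ with $\|x\|_0\le\|x\|\le D\|x\|_0$. The convex function $\psi(x)=\|x\|_0^2/20$ is $\frac12$-Lipschitz on $\{\|x\|\le5\}$. Put $\eta=1/(10D^2)$ and
\[
h(z)=\psi(x)+\eta-\frac{\|x-x_0\|_0^2+\|y\|_0^2}{40}.
\]
Up to an affine function, $h$ equals $(\|x\|_0^2-\|y\|_0^2)/40$, so it is pluriharmonic. If $\max(\|x-x_0\|,\|y\|)\ge2$, the numerator above is at least $4/D^2$, and hence $h(z)\le\psi(x)$. Thus $\eta$ is an admissible height. The first inequality follows from Proposition~\ref{prop:height}, because
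\[
\frac3\pi\bigl(2+\log(1+20D^2)\bigr)\le\frac3\pi\bigl(2+\log21+2\log D\bigr)\le5+2\log D .
\]
John's theorem gives $D\le\sqrt n$, and Proposition~\ref{prop:jets} gives the remaining assertions.
\end{proof}

The theorem extends to bodies of bounded asymmetry.

\begin{cor}\label{cor:asym}
Let $K\subset\R^n$ be a convex body such that $sK$ contains a translate of $-K$, where $s\ge1$. Then
\[
\gamma(K)\ge\frac{2\,w(K)}{(1+s)(5+\log n)} .
\]
\end{cor}

\begin{proof}
The body $(1+s)K$ contains a translate of the symmetric body $K-K$, whose lattice width is $2w(K)$.
\end{proof}

\begin{remark}\label{rem:history}
Let us compare Theorem~\ref{th:symmetric} with earlier work on coverings by $N$ hyperplanes. Improving on \cite{BH}, Talata \cite{Ta} proved $N\ge c\,w(K)/n-n$ for all convex bodies. For symmetric bodies, Bezdek and Litvak \cite{BL} derived $N\ge c\,w(K)/(n\log(n+1))$ from Ball's plank theorem. The sharp symmetric flatness theorem \cite[Theorem~1.1]{WX} yields $N\ge w(K)/n-1$, because $N$ hyperplanes miss some residue class of $\Z^n$ modulo $N+1$. This last bound is the better one for small $N$, and ours is stronger once $N$ exceeds a constant multiple of $\log n$.

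A related sharp result is known in symplectic geometry: for $K=-K$, the product $\inte K\times\inte K^\circ$ has Gromov width $4$ \cite{OA}. It does not give lower bounds for Seshadri constants, since the Gromov width bounds them from above.
\end{remark}

\section{Further constructions of weights}\label{sec:further}

We obtain larger admissible heights for several classes of bodies by comparing their norms with $\ell_p$-norms.

\subsection{In terms of conjugate functions}

The link between inequalities for conjugate functions and subharmonic minorants, which we use below, goes back to Pichorides \cite{Pi} and Cole (see \cite{Ga}).

\begin{prop}\label{prop:lp}
Let $K=-K$ and $1<p<\infty$. Assume that $\|x\|_0\le\|x\|\le D\|x\|_0$, where $(\R^n,\|\cdot\|_0)$ is a quotient of a subspace of some $\ell_p^m$. Put
\[
r=\max(p,2),\quad \beta=\max\Bigl(p,\frac p{p-1}\Bigr),\quad c=2^{1-r}\min(p-1,1),\quad \kappa=\frac1{2r\,5^{r-1}} .
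\]
Then $\kappa c\,(2\beta D)^{-r}$ is an admissible height for $K$. In particular, $(p-1)^3/(640D^2)$ is admissible when $p\le2$.
\end{prop}

\begin{proof}
The norm of $\ell_p^m$ satisfies
\[
\|u+v\|_p^r+\|u-v\|_p^r\ge2\|u\|_p^r+2\min(p-1,1)\|v\|_p^r .
\]
This is Clarkson's inequality for $p\ge2$, and it is proved in \cite{BCL} for $p\le2$. It passes to subspaces. It also passes to quotients, by choosing lifts of $u+v$ and $u-v$ of least norm. Fix $x_0$, and let $\ell\le\|\cdot\|_0^r$ be an affine function with $\ell(x_0)=\|x_0\|_0^r$. Taking $u=(x+x_0)/2$ and $v=(x-x_0)/2$, we obtain
\begin{equation}\label{eq:convex}
\|x\|_0^r\ge\ell(x)+c\,\|x-x_0\|_0^r .
\end{equation}

Next, let $f$ be a holomorphic map from a neighborhood of the closed unit disc to $\C^n$, with $f(0)=0$. We claim that
\begin{equation}\label{eq:riesz}
\int_{S^1}\|\im f\|_0^p\le\beta^p\int_{S^1}\|\re f\|_0^p .
\end{equation}
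The conjugation operator on real $L^p(S^1)$ has norm $\cot(\pi/2\beta)\le\beta$ by \cite{Pi}. Summing over the coordinates gives the same bound for functions with values in a subspace of $\ell_p^m$. The lift of least norm of $\re f$ is a continuous function of this kind, and its conjugate is a lift of $\im f$. This proves \eqref{eq:riesz}.

Let $V(z)=\beta^p\|x\|_0^p-\|y\|_0^p$. Define $U(z)$ as the infimum of the means of $V\circ f$ over $S^1$, where $f$ runs over the holomorphic maps from neighborhoods of the closed disc to $\C^n$ with $f(0)=z$. By Poletsky's theorem \cite{Po}, such an envelope of a continuous function is psh or identically $-\infty$. Constant maps give $U\le V$, and then \eqref{eq:riesz} gives $U(0)=0$.

The convex function $\psi=\kappa\|\cdot\|_0^r$ is $\frac12$-Lipschitz on $\{\|x\|\le5\}$. Put $t=1/(2\beta D)$ and
\[
h(z)=\kappa\,\ell(x)+\kappa c\Bigl(\frac{t^{r-p}}{2\beta^p}\,U(z-x_0)+t^r\Bigr).
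\]
This function is psh, and $h(x_0)=\psi(x_0)+\kappa c\,t^r$. We have $s^r\ge t^{r-p}s^p-t^r$ for all $s\ge0$, as one sees by separating the cases $s\ge t$ and $s\le t$. Together with \eqref{eq:convex} and $U\le V$, this yields
\[
\psi(x)-h(z)\ge\kappa c\,t^{r-p}\Bigl(\frac12\|x-x_0\|_0^p+\frac1{2\beta^p}\|y\|_0^p-2t^p\Bigr).
\]
If $\max(\|x-x_0\|,\|y\|)\ge2$, the expression in parentheses is at least $\frac12(4t)^p-2t^p\ge0$. Hence $\kappa c\,t^r$ is admissible.

For $p\le2$ we have $r=2$, $\kappa=1/20$, $c=(p-1)/2$ and $\beta\le2/(p-1)$, which gives the last assertion.
\end{proof}

\subsection{Polytopes, zonoids and \texorpdfstring{$\ell_q$}{lq}-balls}

We say that $K$ is \emph{derived} from a body $B\subset\R^m$ if a translate of $K$ is a linear image of the intersection of $B$ with a linear subspace. For instance, symmetric polytopes with at most $2m$ facets and zonotopes with at most $m$ generators are derived from the cube $[-1,1]^m$. A \emph{zonoid} is a Hausdorff limit of zonotopes.

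\begin{thm}\label{th:classes}
A convex body $K\subset\R^n$ satisfies
\[
\delta(K)\ge\frac{w(K)}{M}-n\qquad\text{and}\qquad\varepsilon(K)\ge\frac{w(K)}{M}
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $K$ is derived from the unit ball of some $\ell_q^m$ with $1<q<\infty$, and $M$ is a constant depending only on $q$;
\item[(ii)] $K$ is derived from $[-1,1]^m$ with $m\ge3$, and $M=11+3\log\log m$;
\item[(iii)] $K$ is a zonoid, and $M=C\log\log(n+2)$ for an absolute constant $C$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:jets} we only need $\gamma(K)\ge w(K)/M$, so we assume $K=-K$.

In case (i), duality exhibits $(\R^n,\|\cdot\|)$ as a subspace of a quotient of $\ell_p^m$, where $1/p+1/q=1$. Equivalently, it is a quotient of a subspace. Propositions~\ref{prop:lp} and~\ref{prop:height} apply with $D=1$.

In case (ii), the norm $\|\cdot\|$ is that of a quotient of a subspace of $\ell_1^m$. Let $p=1+1/\log m\le2$, and let $\|\cdot\|_0$ be the norm that $\ell_p^m$ induces on the same quotient of the same subspace. On $\R^m$ we have
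\[
\|\cdot\|_p\le\|\cdot\|_1\le m^{p-1}\|\cdot\|_p=e\,\|\cdot\|_p,
\]
so we can take $D=e$. Hence $1/(640e^2\log^3m)$ is admissible. We conclude by Proposition~\ref{prop:height} and the estimate
\[
\frac3\pi\bigl(2+\log(1+1280e^2\log^3m)\bigr)\le11+3\log\log m .
\]

In case (iii), a theorem of Talagrand \cite{Tg} provides a zonotope $Z$ with $O(n\log(n+2))$ generators such that $Z\subset K\subset2Z$. Then $\gamma(K)\ge\gamma(Z)$ and $w(Z)\ge w(K)/2$, so the result follows from the bound on $\gamma(Z)$ obtained in case (ii).
\end{proof}

\end{document}
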